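# Sharp Universality Classes in Nonlinear Diffusion: Bulk and Edge Irrelevance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Renormalization-group (RG) power counting predicts that a term with negative scaling exponent $M$ leaves the long-time self-similar solution of a nonlinear equation unchanged. We determine when this is true for two families of diffusion equations in any dimension. For uniformly parabolic fixed points, including Barenblatt's anomalous one, we prove that $M<0$ is necessary and sufficient for terms with up to two derivatives and real exponents. For density-dependent diffusion the prediction is false. The moving front is a second fixed point and defines an edge exponent $M_e$. A term $\pm H^a|\nabla H|^b$ belongs to the universality class exactly when $M<0$ and either it is a source or $M_e\ge0$. In that case the profile and the front converge at a power-law rate. An absorption with $M<0$ and $M_e<0$ instead stops the spreading permanently, however small its coefficient. This occurs already for polynomial terms, and for a range of exponents we identify the fixed point that replaces the predicted one.

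## I. Introduction

A localized distribution of heat, groundwater, or a biological population often spreads toward a shape that depends little on its history [1]. Goldenfeld, Martin, Oono, and Liu connected such *intermediate asymptotics*, and their anomalous exponents, with the RG [2]. Bricmont, Kupiainen, and Lin (BKL) turned the iterated RG into a method of proof, showing that analytic irrelevant terms preserve the Gaussian fixed point (FP) of linear diffusion [3].

Okumura recently formulated a general version of this picture [4], with further applications in Ref [5]. Every additional term receives a scaling exponent $M$, whose sign is predicted to decide membership in the *universality class*. The predicted classes include those of Barenblatt's elasto-plastic equation, of density-dependent (DD) diffusion, and of linear diffusion with non-integer exponents. Their verification was left open.

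Existing theorems cover parts of this problem. Convergence for the unperturbed Barenblatt equation is due to Kamin, Peletier, and Vázquez [6]. Armstrong and Trokhimtchouk extended it to homogeneous fully nonlinear equations [7], and Meneses and Quaas found the Fujita exponent for a source $H^n$ [8]. Gradient perturbations of linear diffusion are treated in Ref [9]. For DD diffusion [10], absorption by $H^n$ is analyzed in Ref [11], and estimates for gradient damping appear in Ref [12]. Closest to our pinning result is the localization caused by gradient absorption in the $p$-Laplacian equation [13]. The absorption there is relevant by power counting.

The present work gives necessary and sufficient criteria for these three diffusive classes, within the families of terms specified below. Power counting is exact at uniformly parabolic FPs. At a degenerate FP it must be applied twice, once in the bulk and once at the front. The results are stated in Sec. II and proved in the Appendix.

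## II. Results

### A. Self-similar solutions and membership in a class

We consider, for $T\ge1$ and $X\in\mathbb R^d$,

$$\partial_TH=F+\lambda G,\qquad H(1,X)=h(X),\qquad \lambda>0,\tag{1}$$

where $h\ge0$ is not identically zero. The equation with $G=0$ is invariant under $H\to H_L=L^AH(L^BT,LX)$, and its FPs form a one-parameter family.

We say that $G$ *belongs to the universality class* of $F$ if, for every admissible $h$ and all sufficiently small $\lambda$, Eq (1) has a global solution for which $H_L(1,\cdot)$ converges locally uniformly to a nonzero member of this family as $L\to\infty$.

### B. General theory

#### 1. Scale transformation

A term of degrees $n_0,n_1,n_2$ in $H,\nabla H,D^2H$ acquires the factor $L^M$, where [4]

$$M=A+B-n_0A-n_1(A+1)-n_2(A+2).\tag{2}$$

Power counting calls the term irrelevant if $M>0$ for $L\to0$ (Case I), or if $M<0$ for $L\to\infty$ (Case II).

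#### 2. Universality class of a uniformly parabolic FP

Let $F=F(D^2H)$ be uniformly elliptic, positively homogeneous of degree one, and either convex or concave. Then $B=2$. By Theorem 1.1 of Ref [7], there is a unique $A>0$ for which the unperturbed equation has solutions

$$H^*=c\,T^{-A/2}\Phi(X/\sqrt T),\qquad c>0,\tag{3}$$

with $\Phi$ positive and bounded by a Gaussian. For convex or concave $F$, the profile $\Phi$ is $C^2$. In general $A$ is anomalous.

We take $G$ to be a finite linear combination of products of factors $|z|^n$ or $|z|^{n-1}z$ with real $n>0$. Here $z$ is $H$ or one of its first or second partial derivatives. Powers of $|\nabla H|$ and $|D^2H|$ are also allowed. Factors containing second derivatives must have $n\ge1$.

The datum $h$ is admissible if, for some $k>A$ and $\beta>0$, its $C^{2,\beta}$ norm on the unit ball about $X$ is at most $C(1+|X|)^{-k}$.

**Theorem 1.** *Suppose every term of $G$ has $M<0$. For each admissible $h$ and all small $\lambda$, Eq (1) has a global nonnegative classical solution satisfying*

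$$\big|T^{A/2}H(T,\sqrt T\,y)-c\,\Phi(y)\big|\le C\,T^{-\kappa}(1+|y|)^{-k}\tag{4}$$

*with constants $c,\kappa>0$. Conversely, if $G=\pm|H|^{n_0}|\nabla H|^{n_1}|D^2H|^{n_2}$ has $M\ge0$, no rescaled classical solution converges locally uniformly to $c\Phi$ with $c>0$.*

#### 3. The edge exponent

For DD diffusion, $F=\nabla\cdot(H^m\nabla H)$ with $m>0$, we have $A=d$ and $B=dm+2$. Introduce

$$R=(BT)^{1/B},\qquad y=X/R,\qquad w=(R^dH)^m/m .\tag{5}$$

The FPs are $w=(P_c)_+$, where $P_c=c-|y|^2/2$ and $z_+=\max(z,0)$. We consider finite sums

$$G=\sum_j g_jH^{a_j}|\nabla H|^{b_j},\qquad b_j\ge0,\quad a_j+b_j>1,\tag{6}$$

with real exponents. If the largest $b_j$ exceeds 2, we assume that the terms attaining it share a sign. This assumption is used only to exclude gradient blow-up.

Admissible data are now continuous and compactly supported. As usual for degenerate diffusion [10], the solution is defined as the decreasing limit of positive classical solutions (Appendix B1).

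Magnifying the FP at its edge gives the traveling front $H=[mu(uT-X_1)_+]^{1/m}$. This front is itself an FP, with $(A,B)=(-1/m,1)$, and it is reached in Case I. Equation (2) therefore assigns two exponents to $H^a|\nabla H|^b$:

$$M=d(m+1-a)+2-(d+1)b,\qquad M_e=\frac{a-(m-1)(b-1)}{m}.\tag{7}$$

We call $M_e$ the *edge exponent*. Two identities will be useful:

$$M=-dm\,M_e-(dm+1)(b-2),\qquad M_e+b-1=\frac{a+b-1}{m}>0.\tag{8}$$

In particular, $M<0$ and $M_e<0$ together imply $b>2$.

#### 4. Universality class of a degenerate FP

**Theorem 2.** *Suppose every term in Eq (6) has $M<0$, and every term with $g_j<0$ has $M_e\ge0$. For each admissible $h$ and all small $\lambda$, the solution is global and*

$$\Big(c-CT^{-\kappa}-\frac{|y|^2}{2}\Big)_+\le w\le\Big(c+CT^{-\kappa}-\frac{|y|^2}{2}\Big)_+\tag{9}$$

*with constants $c,\kappa>0$. If all $g_j$ are negative, this holds for every $\lambda>0$.*

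Equation (9) controls the position of the front as well as the profile. The condition on $M_e$ cannot be dropped.

**Theorem 3.** *Let $G=-H^a|\nabla H|^b$ with $M<0$ and $M_e<0$, and let $\lambda>0$ be arbitrary.*

*(i) For every admissible $h$, the support of $H$ never leaves the convex hull of the support of $h$, and $H=O(T^{-1/m})$.*

*(ii) Suppose also that $a+b>m+1$, that $\Omega=\{h>0\}$ is smooth and convex, and that $h$ is bounded below in $\Omega$ by a positive multiple of some power of the distance to $\partial\Omega$. Then $T^{1/m}H\to Z$ uniformly in $\Omega$, where $Z$ is the positive solution of*

$$\nabla\cdot(Z^m\nabla Z)+Z/m=0\ \text{ in }\Omega,\qquad Z=0\ \text{ on }\partial\Omega.\tag{10}$$

A single term with $M\ge0$ is excluded in Appendix D. Together with Theorems 2 and 3, this gives a complete classification. *The term $\pm H^a|\nabla H|^b$ belongs to the DD universality class if and only if*

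$$\boxed{\,M<0\quad\text{and}\quad\big(M_e\ge0\ \text{ or the sign is }+\big).}\tag{11}$$

### C. Applications

#### Example 1: Linear diffusion

For $F=\partial_X^2H/2$ in one dimension, Theorem 1 gives the criterion $n_0+2n_1+3n_2>3$. This establishes the non-integer extension of the BKL class proposed in Ref [4], through second derivatives. For example, $|H|^{1/2}|\partial_X^2H|^{3/2}$ belongs to the class.

#### Example 2: Barenblatt PDE

Here $F=\tfrac12\min\{\partial_X^2H,(1+\epsilon)\partial_X^2H\}$ with $\epsilon>0$. This operator is concave, and $A=1+2\alpha$, where $\alpha$ is the anomalous dimension. Theorem 1 applies for every $\epsilon>0$, with no expansion in $\epsilon$, and gives

$$M=3+2\alpha-(n_0+2n_1+3n_2)-2\alpha(n_0+n_1+n_2)<0.\tag{12}$$

The expression printed for this example in Ref [4] omits the constant $2\alpha$. The term $H^n$ belongs to the class exactly when $n>(3+2\alpha)/(1+2\alpha)$, which agrees with the Fujita exponent of Ref [8].

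#### Example 3: DD diffusion

For $m\le1$ and $a\ge0$, the condition $M<0$ implies $M_e\ge0$, so Theorem 2 confirms the prediction of Ref [4] for these terms. For every $m>1$ the prediction fails. A polynomial example is

$$\partial_TH=\partial_X(H^2\partial_XH)-\lambda(\partial_XH)^4,\tag{13}$$

for which $M=-3$ and $M_e=-3/2$.

Power counting predicts a height $T^{-1/4}$ and a width $T^{1/4}$. By Theorem 3, the solution starting from the DD profile itself has height of order $T^{-1/2}$ and constant width, for every $\lambda>0$. The same holds with $(\partial_XH)^{2n}$ for all $n\ge2$, although $M=5-4n$ is then arbitrarily negative.

The modified model $\partial_TH=2[\partial_X(H\partial_XH)-c_0(\partial_XH)^2]$, with $0<c_0<1$, is also covered. After a change of time unit it is Eq (B1) below, with $v=H$ and $m=1/(1-c_0)$. A term $\pm H^{n_0}|\partial_XH|^{n_1}$, with nonnegative exponents and $n_0+n_1>1$, therefore belongs to its class exactly when

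$$n_0+(2-c_0)n_1>4-2c_0.$$

This class is larger than the class $n_0+2n_1>4$ proposed in Ref [5], and it depends on the anomalous dimension through $c_0$.

#### Example 4: Bubble PDE

A related failure occurs in Case I. For $\partial_TH=1+\lambda|\partial_XH|^n$ with $T\downarrow0$, power counting gives $M=n>0$ and predicts the profile $T+CX^2$, also for non-integer $n$ [4].

Take $1<n<2$ and the FP datum $h=1+X^2$. With $t=1-T$, the function $H-T$ solves a Hamilton–Jacobi equation with Hamiltonian $\lambda|p|^n$. The Hopf–Lax formula gives

$$H=T+\min_Y\big\{Y^2+K(1-T)^{1-n'}|X-Y|^{n'}\big\},$$

where $n'=n/(n-1)>2$ and $K=(\lambda n)^{1-n'}/n'$. Comparison with $Y=0$ shows that the minimizer satisfies $Y^2=O(|X|^{n'})$, so $Y=o(|X|)$. Hence

$$H=T+K|X|^{n'}(1+o(1))\qquad\text{as }(T,X)\to(0,0).$$

The neck width is $T^{1/n'}$ instead of $T^{1/2}$, for every $\lambda>0$.

## III. Discussion

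The exponent $M$ measures the coefficient of a term in the rescaled equation. A small coefficient produces a small perturbation only if the term can be controlled on the whole profile. For a uniformly parabolic FP, regularity theory supplies this control.

For DD diffusion, at rescaled distance $z$ from the front, the ratio of the added term to the diffusion term is of order $\lambda R^Mz^{M_e}$. When $M_e<0$, the limits $R\to\infty$ and $z\to0$ do not commute, and the sign of the term decides the outcome. The effect of a source can be absorbed in a thin foot at the front. An absorption stops the front, and the bulk then relaxes as if enclosed by an absorbing wall.

Such terms resemble the dangerously irrelevant variables of critical phenomena. For $-1/m<M_e<0$, the term is integrable on the FP, so even the first-order correction to the mass is finite and gives no sign of the failure.

A different limitation of power counting is known for stochastic growth, where higher even powers of the slope generate the Kardar–Parisi–Zhang term through fluctuations [14]. The mechanism of Theorem 3 is deterministic.

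## IV. Conclusion

We proved that the criterion $M<0$ is exact for a broad family of uniformly parabolic FPs, including anomalous ones. For DD diffusion it must be replaced by Eq (11), which involves a second FP and the sign of the perturbation.

We have not treated derivatives of order three or higher, or second-derivative perturbations of DD diffusion. The stochastic and oil-drop classes of Ref [4] are also outside these theorems, and Example 4 does not classify the bubble class. The results suggest that, in those problems too, each singular region of the profile needs its own irrelevance test.

## Appendix: Mathematical Details

For a sum of terms, $M$ denotes the largest of their exponents. Both convergence proofs squeeze the solution between two FPs, an idea used for unperturbed equations in Ref [7]. The combination of a weight and a local gain in Appendix A follows the pattern of Harris's ergodic theorem [15], and the iteration follows BKL [3].

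### A. Convergence in Theorem 1

#### 1. Contraction without $G$

Let $\mathcal P^\pm$ be the Pucci extremal operators, so that

$$\mathcal P^-(Y-Y')\le F(Y)-F(Y')\le\mathcal P^+(Y-Y').$$

Set $W=(1+|y|^2)^{-k/2}$ and $\|h\|_0=\sup|h|/W$. With $\tau=\log T$, $y=X/\sqrt T$, and $U=T^{A/2}H$, the unperturbed RG flow is

$$U_\tau=F(D^2U)+\tfrac12y\cdot\nabla U+\tfrac A2U.\tag{A1}$$

Put $\gamma=(k-A)/4$. Since $D^2W/W\to0$ and $y\cdot\nabla W/W\to-k$ at infinity, and $\Phi>0$, there is $K>0$ with

$$\mathcal P^+(D^2W)+\tfrac12y\cdot\nabla W+\tfrac A2W\le-\gamma W+\gamma K\Phi.$$

Suppose that $U\ge0$ and that, at $\tau=0$,

$$c^-\Phi-\eta W\le U\le c^+\Phi+\eta W,\qquad0\le c^-\le c^+.\tag{A2}$$

Define

$$U^\pm=\big[c^\pm\pm K\eta(1-e^{-\gamma\tau})\big]\Phi\pm\eta e^{-\gamma\tau}W,$$

replacing $U^-$ by $0$ if $c^-<K\eta$. Then $U^+$ is a supersolution and $U^-$ is a subsolution. Hence

$$(c^--K\eta)\Phi-\eta e^{-\gamma\tau}W\le U\le(c^++K\eta)\Phi+\eta e^{-\gamma\tau}W.\tag{A3}$$

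Fix $\tau_0\ge2$ with $e^{-\gamma\tau_0}\le1/4$, and $r\ge1$ with $\Phi\le W/(16K)$ for $|y|\ge r$. Write $\delta=c^+-c^-$.

The two differences $z=U^+-U$ and $z=U-U^-$ are nonnegative and satisfy $z_\tau\ge\mathcal P^-(D^2z)+\frac12y\cdot\nabla z$. Their sum is at least $\delta\Phi$. One of them is therefore at least $\delta\Phi/2$ on half of the cylinder $0<\tau<1$, $|y|<1$.

The Krylov–Safonov weak Harnack inequality [16] bounds an earlier local $L^q$ average of such a supersolution, for some $q>0$, by a multiple of its later infimum. It yields $z(\tau_0)\ge\theta\delta\Phi$ on $|y|\le r$, with $\theta\in(0,1]$ independent of $U$, $c^\pm$, and $\eta$. Thus, everywhere,

$$z(\tau_0)\ge\theta\delta\Phi-\frac{\theta\delta}{16K}W.$$

Take $\eta=\theta\delta/(4K)$. At time $\tau_0$, Eq (A2) then holds again with

$$\delta'=\delta+2K\eta-\theta\delta=(1-\theta/2)\delta,\qquad \eta'=\eta/2\le\frac{\theta\delta'}{4K}.$$

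If the new $c^-$ is negative, we raise both $c^\pm$ equally until it vanishes, which is allowed because $U\ge0$. In either case $c^-$ moves by at most $\delta$.

Given $h\ge0$ and $c\ge0$ with $\|h-c\Phi\|_0\le\eta$, start from $c^-=c$ and $\delta=4K\eta/\theta$, and repeat this step a fixed large number of times. We obtain a fixed $L\ge e^{\tau_0/2}$ such that the unperturbed RG map $\mathcal R h=H_L(1,\cdot)$ satisfies

$$\|\mathcal Rh-c'\Phi\|_0\le\eta/2,\qquad|c'-c|\le C\eta\tag{A4}$$

for some $c'\ge0$.

#### 2. One RG step with $G$

Let $\|\cdot\|_{2+\beta}$ and $\|\cdot\|_\beta$ be the suprema of the Hölder norms on unit balls, divided by $W$ at the center. For time-dependent functions we use parabolic norms on $1\le T\le L^2$.

For convex or concave $F$ and small $\beta$, the Evans–Krylov and Schauder estimates [16] show that the bounded solution of $\partial_TH=F(D^2H)+f$, $H(1)=h$, satisfies

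$$\|H\|_{2+\beta}\le C(\|h\|_{2+\beta}+\|f\|_\beta),\qquad\|H(L^2)\|_{2+\beta}\le C(\|h\|_0+\|f\|_\beta).\tag{A5}$$

The weighted form follows from the local estimates because $W$ is comparable on neighboring unit balls and $e^{CT}W$ is a supersolution of the $\mathcal P^+$ equation. The same barrier shows that $H$ depends Lipschitz continuously on $(h,f)$ in $\|\cdot\|_0$. We take $\beta$ smaller than every exponent occurring in $G$.

By Eq (2), $M<0$ implies that every term has total degree $N>1$. A factor of degree $n$ has local $C^\beta$ norm at most $C(\|H\|_{2+\beta}W)^n$. This uses $n\ge1$ for second derivatives, and the parabolic Lipschitz continuity of $H$ and $\nabla H$ for the other factors. On bounded sets of $\|H\|_{2+\beta}$ we therefore have

$$\|G\|_\beta\le C,\qquad|G|\le C(|H|+|\nabla H|+|D^2H|).\tag{A6}$$

At step $n$ the couplings are $O(\varepsilon_n)$, where $\varepsilon_n=\lambda L^{nM}$. Suppose $h_n=H_{L^n}(1,\cdot)$ is nonnegative and $\|h_n\|_{2+\beta}\le D$.

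Evaluate the perturbation on a trial function and solve the resulting forced equation. By Eqs (A5) and (A6), this map preserves a ball of radius $2CD$ when $\lambda$ is small. The ball is convex and compact for local $C^{1,2}$ convergence, and the map is continuous by uniqueness for the forced equation. The Schauder–Tychonoff theorem gives a solution on $[1,L^2]$.

By the second bound in Eq (A6), this solution satisfies a homogeneous uniformly parabolic inequality for small $\lambda$. It is therefore nonnegative by the maximum principle. Moreover,

$$\|h_{n+1}-\mathcal Rh_n\|_0\le C_D\varepsilon_n,\qquad\|h_{n+1}\|_{2+\beta}\le C_1\|h_n\|_0+C_D\varepsilon_n,\tag{A7}$$

with $C_1$ independent of $D$.

#### 3. Iteration

Start with $c_0=0$ and $\eta_0=\|h\|_0$. Equations (A4) and (A7) give $\|h_n-c_n\Phi\|_0\le\eta_n$, where

$$\eta_{n+1}=\eta_n/2+C_D\varepsilon_n,\qquad|c_{n+1}-c_n|\le C\eta_n.$$

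If $C_D\sum\varepsilon_n\le\eta_0$, then $\sum\eta_n\le4\eta_0$. Hence $\|h_n\|_0\le C_2\eta_0$ with $C_2$ independent of $D$. Choosing first $D=\|h\|_{2+\beta}+(C_1C_2+1)\eta_0$, and then $\lambda$ small, closes the induction.

Thus $\eta_n\to0$ and $c_n\to c$ geometrically. The Lipschitz dependence on $(h,f)$ covers intermediate times and gives Eq (4).

It remains to show that $c>0$. The strong maximum principle gives $\mathcal Rh\ge\theta_h\Phi$ on $|y|\le r$ for some $\theta_h>0$. Therefore

$$h_1\ge\theta_h\Phi-\Big[\frac{\theta_h}{16K}+O(\lambda)\Big]W.$$

Now iterate only the lower bound in Eq (A3), together with Eq (A7). The coefficient of $W$ obeys $\tilde\eta_{n+1}=\tilde\eta_n/4+C_D\varepsilon_n$. The coefficient of $\Phi$ decreases in total by $K\sum\tilde\eta_n\le\theta_h/12+O(\lambda)$. Hence $c>0$ for small $\lambda$. ∎

### B. Proof of Theorem 2

#### 1. Positive approximations

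Write $p_j$ for the edge exponent of the $j$th term. The pressure $v=H^m/m$ satisfies

$$v_T=mv\Delta v+|\nabla v|^2+\lambda\sum_jg_j(mv)^{p_j}|\nabla v|^{b_j}.\tag{B1}$$

For $\iota=2^{-n}$, let $v^\iota$ be the classical solution with smooth data between $h^m/m+\iota$ and $h^m/m+2\iota$, constant outside a compact set.

For positive functions with bounded derivatives, the comparison principle holds because Eq (B1) is locally Lipschitz in $v>0$ and continuous in $\nabla v$. Thus $v^\iota$ decreases as $\iota\downarrow0$, and its limit defines the solution. Spatially uniform subsolutions keep $v^\iota$ away from zero on finite time intervals, since $b_j=0$ implies $p_j>1$.

Each $v^\iota$ can be continued as long as it is bounded. If all $b_j\le2$, this is the standard theory for quadratic gradient growth [17]. Otherwise it suffices to bound the gradient, which we do by Bernstein's method. Put $v=\psi(\zeta)$ with $\psi'=\psi^q$. Then

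$$\zeta_T=a(\zeta)\Delta\zeta+\sum_i\gamma_i(\zeta)|\nabla\zeta|^{b_i},\qquad a=m\psi,$$

where the sum includes a quadratic term. The coefficients of the largest power are positive multiples of $g_j\psi^{p_j+q(b_j-1)}$. Since these $g_j$ share a sign, we can choose $q$ so that all these coefficients have negative derivatives.

Apart from diffusion and drift, the equation for $J=|\nabla\zeta|^2$ has the right-hand side

$$-2a|D^2\zeta|^2+2a'J\Delta\zeta+2\sum_i\gamma_i'J^{1+b_i/2}\le CJ^2+2\sum_i\gamma_i'J^{1+b_i/2}.$$

This is negative for large $J$, so the maximum principle bounds $J$.

#### 2. RG flow and barriers

In the variables of Eq (5), with $\tau=\log R>0$, Eq (B1) becomes $\mathcal N[w]=g$, where

$$\begin{aligned}\mathcal N[w]&=w_\tau-mw\Delta w-|\nabla w|^2-y\cdot\nabla w-dm\,w,\\ g&=\lambda\sum_jg_je^{M_j\tau}(mw)^{p_j}|\nabla w|^{b_j}.\end{aligned}\tag{B2}$$

For constant $c$, direct calculation gives

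$$\mathcal N[P_c+\phi]=\phi_\tau-m(P_c+\phi)\Delta\phi+y\cdot\nabla\phi-|\nabla\phi|^2.\tag{B3}$$

**Lemma.** *Given $K$, there are $C_0$ and $\nu\in(0,1]$ with the following property. For each $\varepsilon\in(0,1]$ there is a $C^2$ function $f$ satisfying*

$$(Q-C_0\varepsilon^\nu)_+\le f(Q)\le Q_+\qquad(Q\le K).$$

*If $\lambda e^{M\tau}\le\varepsilon$, and $Q(\tau,y)$ is smooth with $Q,|\nabla Q|,|\Delta Q|\le K$ on $\{Q>0\}$, then:*

*(a) $Q$ is a strict subsolution wherever $Q>0$ and $\mathcal N[Q]\le-C_0\varepsilon^\nu$.*

*(b) $f(Q)+\eta$ is a strict supersolution wherever $Q\le0$ or $\mathcal N[Q]\ge C_0\varepsilon^\nu$. Here $\eta=\eta_0e^{C'\tau}\in(0,1]$, and $C'$ depends on $\varepsilon$ but not on $\eta_0$.*

*Proof.* All negative terms have $p_j\ge0$, so $g\ge-C\varepsilon$ on $Q$. This proves (a).

For (b), Eq (8) allows us to choose $\omega\in[2/3,1)$ with $\omega(b_j-1)\ge-p_j$ whenever $p_j<0$. Define

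$$s(z)=\begin{cases}\dfrac{z^\omega}{1+m\omega},&0\le z\le1,\\[2mm]1-\dfrac{m\omega}{1+m\omega}\,z^{-1/m},&z\ge1.\end{cases}$$

This increasing function is $C^1$ for $z>0$ and satisfies $s+mzs'=\min(z^\omega,1)$.

For $0<\rho\le1$, set $f=0$ when $Q\le0$, and otherwise define $f$ by $Q=\int_0^f dx/s(x/\rho)$. Then $f'=s(f/\rho)$, so $f$ is convex. It is $C^2$ because $f\propto Q^{1/(1-\omega)}$ for small positive $Q$. Integrating $1/s-1$ gives

$$0\le Q-f\le C\rho^\sigma\quad(0\le Q\le K),\qquad\sigma=\frac1{m+1}.$$

For $Q>0$,

$$\mathcal N[f(Q)]=f'\mathcal N[Q]+mf'(Q-f)\Delta Q+(f'-f'^2-mff'')|\nabla Q|^2+dm(Qf'-f).$$

The third term is nonnegative because its coefficient equals $s(1-s-mzs')$ at $z=f/\rho$. The fourth is nonnegative by convexity.

We next estimate $g$ at $w=f+\eta$. If $p_j<0$, then

$$w^{p_j}f'^{\,b_j}\le f'\rho^{p_j}z^{p_j}s(z)^{b_j-1}\le f'\rho^{p_j}.$$

If $p_j\ge0$, then $p_j+b_j>1$ and $f\le Kf'$ give

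$$w^{p_j}|\nabla w|^{b_j}\le C(w+|\nabla w|)\le C(f'+\eta).$$

Let $p_*=\max(0,-\min_j p_j)$. Adding $\eta$ changes $\mathcal N$ by $\eta\,(C'-dm-m\Delta[f(Q)])$, so

$$\mathcal N[f+\eta]-g\ge f'\big(\mathcal N[Q]-C\rho^\sigma-C\varepsilon\rho^{-p_*}\big)+\eta(C'-C_\rho).$$

This also holds where $Q\le0$, with $f'=0$. Choose $\rho=\varepsilon^{1/(\sigma+p_*)}$, $\nu=\sigma/(\sigma+p_*)$, and $C'>C_\rho$. ∎

#### 3. Trapping between two FPs

Call the solution *trapped in* $[c^-,c^+]$ at a given time if

$$P_{c^-}\le w^\iota\le(P_{c^+})_++o(1)$$

uniformly in $y$ as $\iota\to0$. Placing the origin where $h>0$, this holds initially with some $0<c^-<c^+$.

Suppose it holds at $\tau_0$, and put $\varepsilon=\lambda e^{M\tau_0}$. Apply the Lemma to

$$Q=P_{c^\pm}\pm C_0\varepsilon^\nu(1+\tau-\tau_0),$$

with $\eta_0\to0$ as $\iota\to0$. Throughout a time interval of length $\ell$, each endpoint of the trap moves by at most $C_0(1+\ell)\varepsilon^\nu$.

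Over consecutive unit intervals these displacements sum to $O(\lambda^\nu)$. For small $\lambda$, the solution is therefore global and always trapped in a fixed interval $[c_{\min},c_{\max}]\subset(0,\infty)$.

If all $g_j<0$, the same conclusion holds for any $\lambda$. Since $g\le0$, part (b) applies with arbitrarily small $\varepsilon$, so $c^+$ need not increase. For the lower bound, Eq (8) and $p_j\ge0$ give $p_j+b_j/2\ge1$. Hence $|g|\le C\lambda e^{M\tau}c$ on the positive part of $P_c$ when $c\le1$. It follows that $P_{c(\tau)}$ is a subsolution if $c'=-2C\lambda e^{M\tau}c$, and this $c(\tau)$ has a positive limit.

#### 4. Gain in the interior

Define

$$r=\sqrt{c_{\min}},\qquad\psi=e^{-2d|y|^2/r^2},\qquad\psi_0=\min_{|y|^2\le2c_{\max}+4}\psi,\qquad\ell=2+2/\psi_0.$$

Consider a late time interval, relabeled $[0,\ell]$, on which the coupling is at most $\varepsilon$. Suppose the solution is trapped in $[c^-,c^+]\subset[c_{\min},c_{\max}]$ throughout it. Put $\delta=c^+-c^-$, and assume $\delta\ge C_3\varepsilon^\nu$ for a large constant $C_3$.

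We claim that, for a fixed $\theta>0$ and each small $\iota$, one of the inequalities

$$w^\iota\ge P_{c^-}+\theta\delta,\qquad w^\iota\le P_{c^+}-\theta\delta\tag{B4}$$

holds on the whole set $2\le\tau\le\ell$, $|y|\le r/2$. The usual Harnack inequality does not apply directly, because $g$ may be superquadratic in the gradient. We use a barrier with bounded gradient instead.

The open sets $\{w^\iota>P_{c^-}+\delta/3\}$ and $\{w^\iota<P_{c^+}-\delta/3\}$ cover the cylinder $\mathcal C=\{0<\tau<1,\ |y|<r/2\}$. Suppose the first occupies at least half of $\mathcal C$. Choose a smooth $\chi$ supported in that part, with $0\le\chi\le1$ and $\int\chi\ge|\mathcal C|/4$.

For $0<e\le\mu\ll1$, we solve

$$\mathcal N[Q]=\mu\chi-e,\qquad Q=P_{c^--e}+\phi,$$

on $0<\tau\le\ell$, $|y|<r$, with $\phi=0$ on the parabolic boundary. By Eq (B3), this is a uniformly parabolic linear equation with the quadratic remainder $m\phi\Delta\phi+|\nabla\phi|^2$.

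Linear $W^{2,1}_q$ theory with $q>d+2$ [17] and the contraction mapping theorem give a solution, smooth in the interior, with

$$|\phi|+|\nabla\phi|\le C\mu,\qquad\phi=\mu\phi_1+O(e+\mu^2).$$

Here $\phi_1$ solves the linear problem with source $\chi$. Positivity and continuity of the Dirichlet Green function give $\phi_1\ge\theta_1>0$ for $2\le\tau\le\ell$ and $|y|\le r/2$, uniformly in $\chi$ and $c^-$.

Take $\mu$ to be a sufficiently small fixed multiple of $\delta$, so that $|\phi|<\delta/3$ and $Q\ge c_{\min}/4$. Evaluated on $Q$, the perturbation then satisfies $|g|\le C_4\varepsilon$. Take $e=2C_4\varepsilon$.

At a first contact of $Q$ with $w^\iota$ from below, we would have $w^\iota<P_{c^-}+\delta/3$, and hence $\chi=0$. Values and gradients agree at the contact, so

$$-C_4\varepsilon\le\mathcal N[w^\iota]\le\mathcal N[Q]=-2C_4\varepsilon,$$

which is impossible. Thus $w^\iota\ge Q$. For small $\mu/\delta$ and large $C_3$, this gives the first inequality in Eq (B4).

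If the second set occupies half of $\mathcal C$, use $Q=P_{c^++e}+\phi$ with $\mathcal N[Q]=-\mu\chi+e$. The same argument gives the second inequality.

#### 5. Transfer of the gain to the front

Pass to a subsequence of $\iota$ on which the same alternative holds. Decreasing $\theta$ if necessary, we may assume that $\mu=\theta\delta/2$ is small. Set

$$\phi=\mu\big[\psi-1+\psi_0(\tau-2)/2\big],\qquad2\le\tau\le\ell.$$

Then $|\phi|\le\mu$, $\phi(2)\le0$, and $\phi(\ell)=\mu\psi$. Define

$$Q^-=P_{c^-}-C_0\varepsilon^\nu+\phi,\qquad Q^+=P_{c^+}+C_0\varepsilon^\nu-\phi.$$

For $|y|\ge r/2$ we have $\Delta\psi\ge0$ and $y\cdot\nabla\psi\le-\psi$. Also $\psi\ge\psi_0$ wherever $Q^\pm>0$. On the positive sets in this exterior region, Eq (B3) therefore gives

$$\mathcal N[Q^-]\le-\mu\psi_0/2,\qquad\mathcal N[Q^+]\ge\mu\psi_0/2-C\mu^2\ge\mu\psi_0/4.$$

For large $C_3$ the Lemma applies. In the first alternative we compare $w^\iota$ with $Q^-$, and in the second with $f(Q^+)+\eta$. The trap supplies the ordering at $\tau=2$, and Eq (B4) supplies it on $|y|\le r/2$. At $\tau=\ell$, one endpoint of the trap has moved inward by at least $\mu\psi_0-C_0\varepsilon^\nu$.

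Combine this with the displacement bound of Appendix B3 and the trivial case $\delta<C_3\varepsilon^\nu$. The lengths of the traps at times spaced by $\ell$ satisfy

$$\delta_{n+1}\le(1-\theta\psi_0/2)\,\delta_n+Ce^{\nu Mn\ell}.$$

Each trap also lies within $Ce^{\nu Mn\ell}$ of its predecessor. The traps thus converge geometrically to a point $c\ge c_{\min}$. Passing to subsequences does not change the monotone limit $w$, and Eq (9) follows. ∎

### C. Proof of Theorem 3

#### 1. Pinning

Write $p=M_e<0$ and $\Lambda=\lambda m^p$, and recall that $b>2$. For small $\iota$, the maximum principle gives $v^\iota<V:=1+\max h^m/m$.

Take any open half-space containing the support of $h$, and write it as $X_1<x_0$. Choose $k$ so large that

$$\Lambda V^p(k/2)^{b-2}\ge1,\qquad k(x_0-X_1)\ge V\ \text{ on }\operatorname{supp}h.$$

For arbitrarily small $u,\eta>0$, and $3\iota<\eta$, define a traveling wave $\varphi(z)$, with $z=x_0+u(T-1)-X_1$, by

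$$\varphi'=s(\varphi):=k\big[1-(3\iota/\varphi)^{u/(2mk)}\big],\qquad\varphi(0)=\eta.$$

It exceeds $3\iota$ everywhere and converges locally uniformly to $(\eta+kz)_+$ as $\iota\to0$. It therefore lies above $v^\iota$ at $T=1$ for small $\iota$. Its residual in Eq (B1) is

$$s\big[u-m\varphi s'-s+\Lambda\varphi^ps^{b-1}\big].$$

Since $m\varphi s'<u/2$, the wave is a supersolution wherever $s-\Lambda\varphi^ps^{b-1}\le u/2$. Define $\varphi_1$ by $\Lambda\varphi_1^p(u/2)^{b-2}=1$. The required inequality holds for all $\varphi\le V$:

- If $s\le u/2$, it is immediate.
- If $s>u/2$ and $\varphi\le\varphi_1$, then $\Lambda\varphi^ps^{b-2}\ge1$ because $p<0$.
- If $\varphi_1<\varphi\le V$, then $s\ge k/2$ for small $\iota$, and again $\Lambda\varphi^ps^{b-2}\ge1$.

Hence $v^\iota\le\varphi$. Letting first $\iota\to0$ and then $u,\eta\to0$ gives $v\le k(x_0-X_1)_+$. Since the half-space was arbitrary, the support stays in the convex hull.

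#### 2. Upper bound

On a smooth bounded domain, Eq (10) has a unique positive solution [18]. The function $\Psi=Z^{m+1}$ is $C^2$ up to the boundary, where its gradient does not vanish.

Let $\Omega$ be smooth, bounded, and convex, with $\operatorname{supp}h\subset\overline\Omega$. Take dilations $\Omega\Subset\Omega''\Subset\Omega'$. The approximations $H^\iota$ are subsolutions of unperturbed DD diffusion. By Appendix C1 and Dini's theorem, they tend to zero on $\partial\Omega''$, uniformly on bounded time intervals.

Compare them in $\Omega''$ with the exact solution $(T-1)^{-1/m}Z_{\Omega'}$. Letting $\iota\to0$ and then $\Omega'\downarrow\Omega$ gives

$$H\le(T-1)^{-1/m}Z_\Omega.$$

This completes (i) and gives the upper bound in (ii).

#### 3. Lower bound

With $\tau=\log T$, the function $U=T^{1/m}H^\iota$ satisfies

$$U_\tau=\frac{\Delta U^{m+1}}{m+1}+\frac Um-\varepsilon(\tau)U^a|\nabla U|^b,\qquad\varepsilon(\tau)=\lambda e^{-(a+b-m-1)\tau/m}\to0.$$

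Put $q(\Psi)=\Psi e^{-\delta/\Psi}$ and $\phi=q(\Psi)^{1/(m+1)}$. Then $0<q'\le1$, $q''/q'=\delta^2/[\Psi^2(\Psi+\delta)]$, and

$$\frac{\Delta\phi^{m+1}}{m+1}=-\frac{q'Z}{m}+\frac{q''|\nabla\Psi|^2}{m+1}.$$

Fix a large $N$. Where $\Psi\ge N\delta$, the right-hand side is at least $-e^{1/N}\phi/m$. Where $\Psi<N\delta$, it is nonnegative for small $\delta$, because $|\nabla\Psi|$ is bounded below there and $q''/q'\ge1/[N^2(N+1)\delta]$.

Moreover, $|\nabla\phi|\le C\phi\Psi^{-2}$. Since $a+b>1$ and $\phi$ vanishes exponentially at the boundary, $\phi^a|\nabla\phi|^b\le C_\delta\phi$.

It follows that $\vartheta(\tau)\phi$ is a strict subsolution in $\Omega$ if $0<\vartheta(0)<1$ and

$$\vartheta'=\frac\vartheta m\big(1-e^{1/N}\vartheta^m\big)-2C_\delta\,\varepsilon(\tau)\vartheta.$$

It vanishes on $\partial\Omega$, and it lies below $h$ initially when $\vartheta(0)$ is small. Hence $T^{1/m}H\ge\vartheta\phi$.

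Finally, $\vartheta\to e^{-1/(mN)}$ as $\tau\to\infty$, and $\phi\to Z$ uniformly as $\delta\to0$. Letting $\delta\to0$ and then $N\to\infty$ proves (ii). ∎

### D. Necessity of $M<0$

The same argument applies to both families. Let $G$ be a single term of fixed sign with $M\ge0$, so that its rescaled coupling stays bounded away from zero. Suppose the rescaled solution $U$ converges locally uniformly to a nonzero FP $U^*$.

There is a small closed ball, centered at some $y_0$, on which $U^*$ is $C^2$ and $U^*$, $\nabla U^*$, and $D^2U^*$ are all nonzero. This is clear for $P_c$. If it failed for $\Phi$, then $\nabla\Phi$ would be a nonzero constant on a component of $\{\nabla\Phi\ne0\}$. That component would be closed as well as open, contradicting the boundedness of $\Phi$.

Take the sign $+$. For fixed small $\delta$ and large $\tau_1$, the function

$$U-U^*+\delta\big(|y-y_0|^2+|\tau-\tau_1|^2\big)$$

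has an interior minimum over this ball and $|\tau-\tau_1|\le1$. In the DD case we use $U=w^\iota$ with small $\iota$, which is uniformly close to $U^*$ on this compact set by monotone convergence.

At the minimum, $U_\tau$, $U-U^*$, and $\nabla(U-U^*)$ are $O(\delta)$, while

$$D^2U=D^2U^*-2\delta I+Y,\qquad Y\ge0.$$

By ellipticity and the equation for $U^*$, the perturbation term $g$ in the RG flow satisfies

$$0\le g\le C\delta-C^{-1}\operatorname{tr}Y.$$

Thus $Y=O(\delta)$ and $g=O(\delta)$. But then $U$ and its first two spatial derivatives are within $O(\delta)$ of those of $U^*$, so $g$ is bounded below by a positive constant. This is a contradiction for small $\delta$.

For the sign $-$, use a maximum and reverse the sign of the quadratic term. This completes the proofs of Theorem 1 and Eq (11). ∎
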